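\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\vj}{\boldsymbol j}
\newcommand{\vg}{\boldsymbol g}
\newcommand{\vk}{\boldsymbol k}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Free energy fluxes at phase transitions\\ and the Euler-scale KMS relation}
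\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free energy fluxes are the potentials whose derivatives give the currents of generalised Gibbs states. Doyon and Durnin found that they obey an Euler-scale Kubo-Martin-Schwinger (KMS) relation, and proved it for finite-range quantum spin chains. In higher dimensions their argument needs clustering and a smooth path of states to infinite temperature. We construct the fluxes and prove the relation for quantum spin systems in every dimension and at all values of the potentials, with neither assumption. The charges defining the state need not commute with each other, and two-body couplings may decay with any power larger than $d+1$, the threshold for currents to exist. The fluxes are Lipschitz and take the same value in all coexisting phases. For flows with a linear light cone, in particular all short-range flows, we bound the first-order Taylor remainder of the flux by the light-cone speed times that of the free energy. Hence the flux is differentiable wherever the free energy is, and there it generates the currents of every stationary equilibrium state. An example shows that the constant is optimal, and that the flux can fail to be differentiable at a first-order transition.
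\end{abstract}

\tableofcontents

\section{Introduction}

At the Euler scale, a many-body system is described by the averages of its conserved densities and currents in the states $\rho\propto e^{-W}$, where $W=\beta^iQ_i$ is a combination of extensive charges (repeated indices are summed). The densities are derivatives of the specific free energy $f$. Each charge $Q_k$ also generates a flow, under which $Q_i$ has a current $\vj_{ki}$. These currents are expected to be derivatives of free energy fluxes \cite{CDY},
\begin{equation}\label{gen}
 \langle \vj_{ki}\rangle=\frac{\p \vg_k}{\p\beta^i}.
\end{equation}
The usual justification is a symmetry of charge-current correlations \cite{TV,CDY,KaSch}, which requires correlations to decay. Doyon and Durnin \cite{DD} discovered that the KMS condition adds a constraint, the Euler-scale KMS (EKMS) relation:
\begin{equation}\label{ekms}
 \beta^k\vg_k=\text{constant},\qquad\text{and consequently}\qquad \vg_k=-\beta^i\langle \vj_{ik}\rangle .
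\end{equation}

Their theorem \cite[Thm A.1]{DD} establishes \eqref{gen} and \eqref{ekms} for finitely many commuting finite-range charges on a quantum spin chain. For $d\geq2$ their derivation is conditional. The states must cluster integrably, also after imaginary-time evolution, and must form a differentiable family connected to infinite temperature. Phase transitions destroy these properties. When several states share the same $\beta$, it is not even clear that the last expression in \eqref{ekms} defines a function.

The closest other results that we know concern currents which vanish. Bloch's theorem treats on-site charges \cite{Bohm,Wat,BF}. Kapustin and Spodyneiko \cite{KS} treat the energy current of quasi-one-dimensional systems, assuming decay of correlations. Kobayashi and Watanabe \cite{KW} give finite-size bounds on rings, and show that the thermal currents of other conserved charges need not vanish. It is these non-vanishing currents that \eqref{gen} and \eqref{ekms} constrain.

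In this paper we treat quantum spin systems on $\Z^d$, for all $d$ and all $\beta$, with no assumption on correlations. We first show that $-\beta^i\langle\vj_{ik}\rangle$ is the same in all homogeneous KMS states. It defines a Lipschitz function $\vg_k$ which generates currents and satisfies $\beta^k\vg_k=0$. This holds for long-range charges, and for non-abelian families of charges conserved by the flow. We then show that if the flow of $Q_k$ has a light cone of speed $v_k$, every equilibrium state at $\beta$ which is stationary under that flow obeys
\begin{equation}\label{introineq}
 \big|g_k^\alpha(\beta+\gamma)-g_k^\alpha(\beta)-\gamma^i\langle j^\alpha_{ki}\rangle\big|
 \leq v_k\big(f(\beta)+\gamma^i\langle q_i\rangle-f(\beta+\gamma)\big)\qquad\text{for all }\gamma .
\end{equation}
Thus \eqref{gen} holds wherever $f$ is differentiable, including at critical points and in ordered phases, and it holds for one-sided derivatives elsewhere. Finally we show by an example that the restriction to points of differentiability of $f$ cannot be removed.

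The method is to evolve an inhomogeneous state with a slowly modulated charge, and to use passivity \cite{PW}. This develops Bloch's variational argument. Constraints obtained from the existence of inhomogeneous equilibria are familiar from hydrostatic partition functions \cite{Ban,Jen}, and \cite{DD} argue in the converse direction, from \eqref{ekms} to the stationarity of such equilibria. Doyon \cite{Dbound} used light cones in the two-reservoir problem to bound non-equilibrium currents. Macroscopic inequalities of the form \eqref{introineq} occur in the theory of conservation laws \cite{Daf} and of relativistic fluids \cite{GAH}. Here the inequality is derived from the microscopic dynamics.

Section \ref{secsetting} describes the setting, section \ref{secmain} states the results, and section \ref{secappl} gives applications. Section \ref{seccomm} establishes a commutator relation, from which the main theorems are proved in section \ref{secproof}. Appendix \ref{apploc} contains the locality estimates and appendix \ref{appex} the example.

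\section{Quantum spin systems and their equilibrium states}\label{secsetting}

\subsection{Charges, flows and currents}

Every site of $\Z^d$ carries the same finite-dimensional Hilbert space. We write $\fA$ for the quasi-local $C^*$-algebra, $\fA_X$ for the subalgebra of a region $X$, $\tr$ for the normalised trace, and $E_X:\fA\to\fA_X$ for the normalised partial trace. The translate of $O$ by $x$ is $O(x)$, and translation-invariant states are called homogeneous. Distances are in the $\ell^1$ norm, and $\Lambda_L=[-L,L]^d\cap\Z^d$. For functions and for vector observables we set
\[
 \nabla_\alpha b(z)=b(z+e_\alpha)-b(z),\qquad \nabla\cdot\vk=\sum_\alpha\big(k^\alpha-k^\alpha(-e_\alpha)\big).
\]

A {\em charge} $Q$ is a family of self-adjoint $q_X\in\fA_X$, indexed by the finite sets $X\ni0$, such that
\begin{equation}\label{norm}
 \|Q\|=\sum_{X\ni 0}|X|^2(1+\diam X)\,\|q_X\|<\infty .
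\end{equation}
Its density is $q=\sum_Xq_X$. Likewise $A$ and $W$ have densities $a$ and $w$. The class includes local and exponentially quasi-local densities, and two-body couplings of size $|x-y|^{-\nu}$ with $\nu>d+1$. We put
\[
 Q[u]=\sum_xu(x)q(x),\qquad \delta_QO=\sum_x\ri[q(x),O].
\]
Two charges $Q,A$ are {\em in involution} if their formal commutator acts trivially:
\begin{equation}\label{invol}
 \sum_{x,y}\big[[q(x),a(y)],O\big]=0\qquad\text{for all local }O.
\end{equation}
The sum converges absolutely by \eqref{norm}. Let $\cC(Q)$ be the real vector space of charges in involution with $Q$. It contains $Q$ and may be infinite-dimensional. Its elements need not be in involution with each other.

\begin{lemma}\label{lemflow}
For each $u:\Z^d\to[-1,1]$ there is a strongly continuous group $\tau^{Q,u}_t$ of trace-preserving automorphisms, equal to $e^{\ri tQ[u]}\cdot e^{-\ri tQ[u]}$ if $u$ has finite support. For each $O$, the observable $\tau_t^{Q,u}O$ is norm continuous under pointwise convergence of $u$, uniformly for bounded $t$. The flow $\tau^Q=\tau^{Q,1}$ has generator $\delta_Q$. The local observables are a core for it, and all densities lie in its domain. The flows of charges in involution commute.
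\end{lemma}

\begin{lemma}\label{lemcur}
There are traceless self-adjoint $\vj_{QA}\in\fA^d$, bilinear in $(Q,A)$, with $\|j^\alpha_{QA}\|\leq16\|Q\|\|A\|$, such that
\begin{equation}\label{cont}
 \delta_Qa+\nabla\cdot\vj_{QA}=0\qquad\text{whenever }A\in\cC(Q).
\end{equation}
A traceless $\vk\in\fA^d$ with $\nabla\cdot\vk=0$ has zero average in every homogeneous state. Hence all traceless solutions of \eqref{cont} have the same homogeneous averages.
\end{lemma}

These are proved in appendix \ref{apploc} and section \ref{seccomm}, respectively. Conversely, a continuity equation with a local or rapidly decaying current implies \eqref{invol} (appendix \ref{apploc}). So the setting of \cite[Thm A.1]{DD} is included, with the same average currents.

We say that $O$ {\em spreads at speed at most $v$} in direction $\alpha$, under the flow of $Q$, if
\begin{equation}\label{cone}
 \big\|\tau^Q_tO-E_{\{x:\,|x^\alpha|\leq v|t|\}}\tau^Q_tO\big\|\to0\qquad(|t|\to\infty).
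\end{equation}
Such observables form a closed subalgebra. If it is all of $\fA$ for every $\alpha$, then $Q$ has a {\em light cone of speed $v$}. Local and exponentially quasi-local charges have one \cite{LR}, see appendix \ref{apploc}. So do two-body charges with $\nu>2d+1$. Indeed, for these Kuwahara and Saito \cite{KuSa} show that an evolved one-site observable is approximated in the ball of radius $r>\bar v|t|$ with error at most $C|t|^{d+1}(r-\bar v|t|)^{d-\nu}$, for some $\bar v<\infty$.

\subsection{Free energy and equilibrium states}

For self-adjoint $K\in\fA$ let $F(K)=-\log\tr e^{-K}$, which is 1-Lipschitz in $K$. A state $\rho=\tr(\hat\rho\,\cdot)$ with $\hat\rho\in\fA$ has entropy $S(\rho)=-\tr\hat\rho\log\hat\rho\leq0$. The Gibbs inequality extends from matrices by norm continuity:
\begin{equation}\label{gibbs}
 \Delta(\rho,K):=\rho(K)-S(\rho)-F(K)\geq0,
\end{equation}
with equality if $\hat\rho\propto e^{-K}$. As $F$ is unitarily invariant, it implies the passivity bound
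\begin{equation}\label{passive}
 \rho(U^*KU)-\rho(K)\geq-\Delta(\rho,K)\qquad\text{for every unitary }U\in\fA .
\end{equation}

We use the following standard facts \cite{Israel,BR}. A homogeneous state $\omega$ has a specific entropy $\mathsf s(\omega)$, and $S(\omega\circ E_B)\geq|B|\,\mathsf s(\omega)$ for every box $B$. For self-adjoint $h\in\fA$,
\begin{equation}\label{varprin}
 f(h):=\lim_{L\to\infty}\frac1{|\Lambda_L|}F\Big(\sum_{x\in\Lambda_L}h(x)\Big)
 =\min_{\omega\ \rm homogeneous}\big(\omega(h)-\mathsf s(\omega)\big).
\end{equation}
The minimisers form a non-empty, convex, weak-$*$ compact set $\cE(h)$, and $h\mapsto\cE(h)$ has closed graph. They are exactly the homogeneous states satisfying $f(h+o)\leq f(h)+\omega(o)$ for all self-adjoint $o$. The function $f$ is concave and 1-Lipschitz, and
\begin{equation}\label{dirder}
 \p^+_of(h):=\lim_{\kappa\downarrow0}\frac{f(h+\kappa o)-f(h)}{\kappa}=\min_{\omega\in\cE(h)}\omega(o).
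\end{equation}
If $\xi\mapsto h_\xi$ is norm continuous on $[-1,1]^d$, then
\begin{equation}\label{lda}
 \lim_{L\to\infty}L^{-d}F\Big(\sum_{x\in\Lambda_L}h_{x/L}(x)\Big)=\int f(h_\xi)\,\dd\xi .
\end{equation}
Indeed, both sides are Lipschitz for the supremum norm, so we may take $h_\xi$ local and constant on finitely many cubes. The trace then factorises once $O(L^{d-1})$ terms are dropped.

For a charge $W$ we write $f(W)=f(w)$ and $\cE(W)=\cE(w)$. Since the local observables are a core for $\delta_W$, the set $\cE(W)$ consists exactly of the homogeneous $(\tau^W,1)$-KMS states \cite[Thms A, B]{AM}. In particular its elements are $\tau^W$-invariant. For $W\in\cC(Q)$, let $\cE_Q(W)$ be the set of states in $\cE(W)$ which are also $\tau^Q$-invariant. It is convex and compact, it has closed graph in $W$, and it is non-empty by Lemma \ref{leminv} and time averaging.

\section{Main results: fluxes in every phase}\label{secmain}

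The first theorem has no hypothesis beyond \eqref{norm}.

\begin{theorem}\label{thmflux}
Let $d\geq1$. For every charge $Q$ there is a function $\vg_Q:\cC(Q)\to\R^d$ with the following properties.
\begin{itemize}
\item[(a)] For every $W\in\cC(Q)$ and {\em every} $\omega\in\cE(W)$,
\begin{equation}\label{gdef}
 \vg_Q(W)=-\omega(\vj_{WQ}).
\end{equation}
\item[(b)] For all $W,A\in\cC(Q)$ and every direction $\alpha$,
\begin{equation}\label{mvt}
 \int_0^1\min_{\omega\in\cE_Q(W+sA)}\omega(j^\alpha_{QA})\,\dd s\;\leq\; g^\alpha_Q(W+A)-g_Q^\alpha(W)\;\leq\;\int_0^1\max_{\omega\in\cE_Q(W+sA)}\omega(j^\alpha_{QA})\,\dd s .
\end{equation}
In particular $g_Q^\alpha$ is Lipschitz with constant $16\|Q\|$.
\item[(c)] Let $\cV\subset\cC(Q)$ be a finite-dimensional subspace. At each $W\in\cV$ where $\vg_Q|_\cV$ is differentiable, hence almost everywhere, some $\omega\in\cE_Q(W)$ satisfies
\[
 \omega(\vj_{QA})=\p_A\vg_Q(W)\qquad\text{for all }A\in\cV .
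\]
If $\cE_Q(W)$ has one element, then $W$ is such a point.
\item[(d)] The EKMS relation holds: $\vg_W(W)=0$ for every charge $W$.
\end{itemize}
\end{theorem}

For $d=1$, condition \eqref{norm} bounds the interaction between two half-lines, and so the KMS state is unique \cite{Araki,Kish}. The fluxes are then continuously differentiable on every $\cV$ and generate the currents everywhere. This already extends \cite[Thm A.1]{DD} to quasi-local, long-range and non-commuting charges.

The second theorem controls the currents of {\em all} stationary states when uniqueness fails.

\begin{theorem}\label{thmcausal}
Let $W,A\in\cC(Q)$. Suppose that $j^\alpha_{QA}$ spreads at speed at most $v$ in direction $\alpha$ under the flow of $Q$, as it does if $Q$ has a light cone of speed $v$. Then every $\omega\in\cE_Q(W)$ satisfies
\begin{equation}\label{causal}
 \big|g^\alpha_Q(W+A)-g^\alpha_Q(W)-\omega(j^\alpha_{QA})\big|\leq v\,\big(f(W)+\omega(a)-f(W+A)\big).
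\end{equation}
\end{theorem}

No light cone is required of $W$ or $A$, and $A$ need not be small.

To return to the notation of the introduction, take $Q_1,\dots,Q_n$ in mutual involution. Put $W=\beta^iQ_i$, $\vj_{ki}=\vj_{Q_kQ_i}$, $f(\beta)=f(W)$ and $\vg_k(\beta)=\vg_{Q_k}(W)$.

\begin{corollary}\label{cor}
For all $\beta\in\R^n$ and $\omega\in\cE(W)$,
\[
 \beta^k\vg_k=0,\qquad \vg_k=-\beta^i\omega(\vj_{ik}).
\]
Suppose further that $Q_k$ has a light cone of speed $v_k$, as happens if it has finite range. Then:
\begin{itemize}
\item[(i)] The functions $v_kf\pm g^\alpha_k$ are concave on $\R^n$.
\item[(ii)] Wherever $f$ is differentiable, so is $\vg_k$, and $\omega(\vj_{ki})=\p\vg_k/\p\beta^i$ for every $\omega\in\cE_{Q_k}(W)$.
\item[(iii)] At every $\beta$ and in every direction $\gamma$, the one-sided derivative $\p^+_\gamma\vg_k$ exists. It equals $\gamma^i\omega(\vj_{ki})$ for every $\omega\in\cE_{Q_k}(W)$ with $\gamma^i\omega(q_i)=\p^+_\gamma f$, and such states exist.
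\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{gdef}, $\vg_Q(W)$ is linear in $Q$, so the first claims are (d) and (a). Inequality \eqref{causal} says that $v_kf\pm g_k^\alpha$ has a supergradient at every point, which gives (i). At a point of differentiability of $f$, the right-hand side of \eqref{introineq} is $o(|\gamma|)$, which gives (ii). The same argument along a ray gives (iii). For existence, take a minimiser in \eqref{dirder} and average it over the flow of $Q_k$. By \eqref{cont} this does not change the densities.
\end{proof}

The proof of (i)--(iii) uses only that the $Q_i$ lie in $\cC(Q_k)$. One might hope that the fluxes are differentiable everywhere, as they are on a chain. This is false.

\begin{theorem}\label{thmex}
For spins $1/2$ on $\Z^4$ there are charges $Q,W,A$ in mutual involution, with terms decaying faster than any power of their range, such that:
\begin{itemize}
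\item[(a)] The function $s\mapsto g^1_Q(W+sA)$ is not differentiable at $0$. There are states in $\cE(W)$, invariant under all three flows, with different values of $\omega(j^1_{QA})$.
\item[(b)] The current $j^1_{QA}$ spreads at speed at most $v$ for every $v>1$. For $\alpha=1$, $v=1$ and any multiple $sA$ in place of $A$, the two sides of \eqref{causal} are equal, and they are non-zero for some $s$.
\end{itemize}
\end{theorem}

So the factor $v$ in \eqref{causal} cannot be replaced by $cv$ with $c<1$.

\section{Applications and examples}\label{secappl}

\subsection{Persistent currents and entropy currents}

Let $Q$ be any charge conserved by a Hamiltonian $H$. By \eqref{gdef}, its current in a homogeneous thermal state is $-\vg_Q(\beta H)/\beta$. This need not vanish \cite{KW}. However, {\em it is the same in all coexisting phases, and it is locally Lipschitz in the temperature even across a first-order transition}. It can therefore never serve as an order parameter. If $\delta_Q$ annihilates the energy density, as for an on-site symmetry, then \eqref{mvt} gives $\vg_Q(\beta H)=\vg_Q(0)=0$, which is Bloch's theorem.

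The entropy current of the flow of $Q$ is defined as $\omega(\vj_{QW})-\vg_Q(W)$. The expression $\omega(\vj_{QW}+\vj_{WQ})$ found for it in \cite{DD} now holds in every $\omega\in\cE(W)$.

\subsection{Coexistence of two phases}

In this subsection and the next, let $Q_1,\dots,Q_n$ be in mutual involution and have light cones. Suppose that the density vectors of the states in $\cE(W)$ form a non-trivial segment. Let $\omega_\pm$ be states at its ends, invariant under all flows, and write $[O]=\omega_+(O)-\omega_-(O)$. If $\gamma^i[q_i]\geq0$, then Corollary \ref{cor}(iii) applies to $\omega_-$. The first-order part of \eqref{introineq} for $\omega_+$ then reads $|\gamma^i[j^\alpha_{ki}]|\leq v_k\gamma^i[q_i]$. Hence there are vectors $\boldsymbol c_k$ with
\begin{equation}\label{RH}
 [\vj_{ki}]=\boldsymbol c_k\,[q_i],\qquad |c^\alpha_k|\leq v_k,\qquad \beta^k\boldsymbol c_k=0,
\end{equation}
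where the last equality comes from \eqref{gdef}. These are the Rankine-Hugoniot conditions for a phase boundary which moves with velocity $\boldsymbol c_k$ under the $k$th flow, and is at rest under the flow of $W$.

\subsection{Hydrodynamic matrices}

By Corollary \ref{cor}(i) and Alexandrov's theorem, $f$ and $\vg_k$ have second-order Taylor expansions at almost every $\beta$. There the symmetric matrices $\mathsf C_{ij}=-\p_i\p_jf$ and $\mathsf B^\alpha_{kij}=-\p_i\p_jg_k^\alpha$ satisfy
\[
 -v_k\mathsf C\leq\mathsf B^\alpha_k\leq v_k\mathsf C,\qquad \omega(j^\alpha_{ij}+j^\alpha_{ji})=\beta^k\mathsf B^\alpha_{kij},
\]
for every $\omega\in\cE(W)$ invariant under all flows. The first relation bounds the characteristic speeds of the Euler equations. The second, the index-exchange relation of \cite{DD}, is the second-order term of $\beta^k\vg_k=0$.

\subsection{The role of the hypotheses}

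Stationarity is necessary in Theorem \ref{thmcausal}. If $\omega\in\cE(W)$ is not $\tau^Q$-invariant, choose a local self-adjoint $O$ with $\omega(\delta_QO)\neq0$, and put $a=O-O(-e_1)$. Then $f$ is constant along $A$, and $\omega(a)=0$. The current in direction 1 can be taken to be $-\delta_QO$, so $g^1_Q$ is constant along $A$ by \eqref{mvt}. Thus \eqref{causal} fails for $\omega$.

The range $\nu>d+1$ in Theorem \ref{thmflux} cannot be enlarged. Let $Q$ be the XY Hamiltonian with couplings $|x-y|^{-\nu}$, $d<\nu\leq d+1$, and let $a=\sigma^{\rm z}$. Polarise the spins along x in $\Lambda_L$ and along y outside. The average of $\delta_QA[1_{\Lambda_L}]$ is then proportional to $\sum_{x\in\Lambda_L,y\notin\Lambda_L}|x-y|^{-\nu}$, which is not $O(L^{d-1})$. So \eqref{cont} has no solution in $\fA^d$.

\section{A commutator relation for modulated charges}\label{seccomm}

In this section we construct the currents, and compute the commutator of two modulated charges to surface order. The result is an operator-norm version of the first-moment relation of \cite{DY,DD}. It makes no reference to a state.

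Order $\Z^d$ lexicographically and put $\Pi_z=E_{\{z'\preceq z\}}-E_{\{z'\prec z\}}$. This map has norm at most 2, has traceless values, and is symmetric for the pairing $\tr(OO')$. If $O\in\fA_Z$ is traceless and $Z$ is finite, then $\Pi_zO=0$ for $z\notin Z$, and $\sum_z\Pi_zO=O$. Define
\[
 c_{x,y}=\Pi_0\,\ri[q(x),a(y)].
\]
A pair $q_X,a_Y$ contributes only if $X+x$ and $Y+y$ intersect and their union contains 0. This leaves at most $|X||Y|(|X|+|Y|)$ pairs $(x,y)$, all with $|x|,|y|\leq\diam X+\diam Y$. Therefore
\begin{equation}\label{cbound}
 \sum_{x,y}(1+|x|+|y|)\|c_{x,y}\|\leq16\|Q\|\|A\|.
\end{equation}

Suppose that $A\in\cC(Q)$. Multiplying \eqref{invol} by a local $O'$ and taking the trace gives $\sum_{x,y}\tr([q(x),a(y)]P)=0$ for $P=[O,O']$. Every traceless local $P$ is a sum of such commutators. Taking $P=\Pi_0B$ with $B$ an arbitrary local observable, we find $\sum_{x,y}c_{x,y}=0$. Hence, for bounded $u$ and finitely supported $b$,
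\begin{equation}\label{exact}
 \ri\big[Q[u],A[b]\big]=\sum_{z,x,y}\big(u(z+x)b(z+y)-u(z)b(z)\big)\,c_{x,y}(z).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemcur}]
For each $y$ choose a shortest lattice path from 0 to $y$, and let $\vp_y$ be the unit flow along it. Thus $b(y)-b(0)=\sum_n\vp_y(n)\cdot\nabla b(n)$ for all $b$. Also $\sum_n|\vp_y(n)|=|y|$, and $\vp_y(n)=0$ for $|n|>|y|$. Set
\begin{equation}\label{jdef}
 \vj_{QA}=\sum_{x,y,n}\vp_y(n)\,c_{x,y}(-n),\qquad\text{so that}\qquad \vj_{AQ}=-\sum_{x,y,n}\vp_x(n)\,c_{x,y}(-n).
\end{equation}
The norm bound follows from \eqref{cbound}. For $u=1$, \eqref{exact} becomes $\delta_QA[b]=\sum_z\nabla b(z)\cdot\vj_{QA}(z)$, which is \eqref{cont}.

Now let $\nabla\cdot\vk=0$, and let $\omega$ be homogeneous. The state $\rho=\omega\circ E_{\{x^1\leq0\}}$ is invariant under translations transverse to $e_1$. Hence $\rho(k^1(me_1))$ does not depend on $m$. Letting $m\to\pm\infty$ gives $\omega(k^1)=\tr k^1=0$. The other components are treated in the same way.
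\end{proof}

\begin{proposition}\label{propcomm}
Let $A\in\cC(Q)$. Let $u=u_L$ and $b=b_L$ be uniformly bounded, finitely supported real functions, with $\|\nabla u\|_\infty=O(L^{-1})$ and $\|\nabla u\|_1+\|\nabla b\|_1=O(L^{d-1})$. Then, in norm,
\begin{equation}\label{comm}
 \ri\big[Q[u],A[b]\big]=\sum_z\Big(u(z)\nabla b(z)\cdot\vj_{QA}(z)-b(z)\nabla u(z)\cdot\vj_{AQ}(z)\Big)+o(L^{d-1}).
\end{equation}
\end{proposition}

The function $b$ is allowed to have sharp steps.

\begin{proof}
By \eqref{exact} and \eqref{jdef}, the coefficient of $c_{x,y}(z)$ in the remainder is
\[
 \sum_n\vp_y(n)\cdot\nabla b(z+n)\,\big(u(z+x)-u(z+n)\big)+\sum_n\vp_x(n)\cdot\nabla u(z+n)\,\big(b(z)-b(z+n)\big).
\]
Put $\ell=|x|+|y|$ and sum the absolute values over $z$. The first term gives at most
\[
 \ell\,\|\nabla b\|_1\min\big(2\|u\|_\infty,\ \ell\|\nabla u\|_\infty\big).
\]
Since $\sum_z|b(z)-b(z+n)|\leq|n|\|\nabla b\|_1$, the second gives at most
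\[
 \ell\min\big(2\|b\|_\infty\|\nabla u\|_1,\ \ell\|\nabla u\|_\infty\|\nabla b\|_1\big).
\]
Both are bounded by $CL^{d-1}\ell\min(1,\ell/L)$. The claim follows from \eqref{cbound} by dominated convergence.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

Throughout, $u\in C^1_c((-1,1)^d)$ takes values in $[0,1]$, and $u_L(x)=u(x/L)$. Since $|u_L(z+x)-u_L(z)|\leq C|x|/L$, Lemma \ref{lemflow} (more explicitly, estimate \eqref{duhamel}) gives
\begin{equation}\label{localtime}
 \sup_z\big\|\tau^{Q,u_L}_s(O(z))-(\tau^Q_{su_L(z)}O)(z)\big\|\to0\qquad(L\to\infty).
\end{equation}
This is uniform for bounded $s$ and for $O$ in a norm-compact set. In words, the modulated flow is locally the flow of $Q$, run at a position-dependent rate. We use passivity \eqref{passive} in the form
\begin{equation}\label{work}
 \int_0^t\rho\Big(\tau_s^{Q,u_L}\,\ri\big[Q[u_L],K\big]\Big)\dd s\geq-\Delta(\rho,K),\qquad t\in\R .
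\end{equation}
We always send $L\to\infty$ at fixed $t$, and only afterwards let $|t|$ grow.

\subsection{Action of the flow on equilibrium states}

\begin{lemma}\label{leminv}
Let $W\in\cC(Q)$, $\omega\in\cE(W)$ and $s\in\R$. Then $\omega\circ\tau^Q_s\in\cE(W)$, and $\omega(\tau^Q_s\vj_{WQ})=\omega(\vj_{WQ})$.
\end{lemma}

\begin{proof}
The flow preserves the trace and commutes with translations, so $f\circ\tau^Q_s=f$. By \eqref{cont}, $\tau_s^Qw-w$ is a divergence, and by \eqref{varprin} a divergence does not affect $f$. Hence
\[
 f(w+o)=f(w+\tau^Q_so)\leq f(w)+\omega(\tau^Q_so)
\]
for all self-adjoint $o$. This proves the first claim.

For the second, we use that the flows commute, and compute $(\tau^W_1-1)(\tau_s^Q-1)q$ in two ways from \eqref{cont}:
\[
 \nabla\cdot\int_0^1\tau_t^W(\tau^Q_s-1)\vj_{WQ}\,\dd t=\nabla\cdot\int_0^s(\tau_1^W-1)\tau^Q_t\vj_{QQ}\,\dd t .
\]
Both integrals are traceless, so by Lemma \ref{lemcur} they have the same average in $\omega$. As $\omega$ is $\tau^W$-invariant, these averages are $\omega((\tau^Q_s-1)\vj_{WQ})$ and $0$.
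\end{proof}

\subsection{Two equilibrium states in contact}

We work in direction 1; the other directions are identical.

\begin{proposition}\label{propstep}
Let $W,A\in\cC(Q)$, $W'=W+A$, $\omega\in\cE(W)$ and $\omega'\in\cE(W')$. Let $\rho$ be the product of $\omega$ on $\{x^1\leq0\}$ and $\omega'$ on $\{x^1>0\}$, and put $D=f(W)+\omega(a)-f(W')\geq0$. There is $C<\infty$ such that, for all $t\in\R$ and all integers $r\geq0$,
\begin{equation}\label{master}
 \int_0^t\rho\big(\tau^Q_sj^1_{QA}(-re_1)\big)\dd s+t\big(\omega'(j^1_{W'Q})-\omega(j^1_{WQ})\big)\geq-C-rD .
\end{equation}
\end{proposition}

\begin{proof}
Cut $\Lambda_L$ into boxes $B_1,B_2,B_3$, on which $x^1\leq-r$, $-r<x^1\leq0$ and $x^1>0$ respectively. Take
\[
 \rho_L=\rho\circ E_{\Lambda_L},\qquad K=W[1_{B_1}]+W'[1_{B_2\cup B_3}]=W[1_{\Lambda_L}]+A[1_{B_2\cup B_3}].
\]
The step in $K$ thus lies a distance $r$ to the left of the step in the state.

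{\em The excess free energy.} For a box $B\subset\Lambda_L$, let $W_B$ be the sum of the terms $w_X(x)$ with $X+x\subset B$. By \eqref{norm}, $\|W[1_B]-W_B\|\leq C_d\|W\|L^{d-1}$. Tiling $\Z^d$ with translates of $B$ gives the same bound for $\big|F(W_B)-|B|f(W)\big|$. Therefore
\begin{align*}
 F(K)&=|B_1|f(W)+(|B_2|+|B_3|)f(W')+O(L^{d-1}),\\
 \rho_L(K)&=|B_1|\,\omega(w)+|B_2|\,\omega(w')+|B_3|\,\omega'(w')+O(L^{d-1}),\\
 S(\rho_L)&\geq(|B_1|+|B_2|)\,\mathsf s(\omega)+|B_3|\,\mathsf s(\omega'),
\end{align*}
with constants independent of $r$. The volume terms of $B_1$ and $B_3$ cancel in $\Delta$, and $\omega(w')-\mathsf s(\omega)-f(W')=D$. Hence
\begin{equation}\label{excess}
 \Delta(\rho_L,K)\leq(2L+1)^{d-1}(C+rD).
\end{equation}

{\em The work.} The function $u_L$ vanishes near the boundary of $\Lambda_L$. So Proposition \ref{propcomm} gives
\[
 \ri\big[Q[u_L],K\big]=\sum_{z^1=-r}u_L(z)j^1_{QA}(z)-\sum_{z^1\leq-r}\nabla u_L(z)\cdot\vj_{WQ}(z)-\sum_{z^1>-r}\nabla u_L(z)\cdot\vj_{W'Q}(z)+o(L^{d-1}).
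\]
Apply $L^{1-d}\rho_L\circ\tau_s^{Q,u_L}$, and use \eqref{localtime}. Write $\eta(\xi')=u(0,\xi')$ for $\xi'\in(-1,1)^{d-1}$; if $d=1$ there is no $\xi'$ integral below. Since $\rho$ is invariant under transverse translations, the first sum converges to
\[
 \int\eta(\xi')\,\rho\big(\tau^Q_{s\eta(\xi')}j^1_{QA}(-re_1)\big)\dd\xi' .
\]
In the other two sums, any slab of bounded width around $z^1=0$ contributes $O(1/L)$. They therefore converge to
\[
 -\int_{\xi^1<0}\nabla u\cdot\omega(\tau^Q_{su(\xi)}\vj_{WQ})\,\dd\xi-\int_{\xi^1>0}\nabla u\cdot\omega'(\tau^Q_{su(\xi)}\vj_{W'Q})\,\dd\xi .
\]
By Lemma \ref{leminv} the flows can be dropped here. The divergence theorem then gives
\[
 \big(\omega'(j^1_{W'Q})-\omega(j^1_{WQ})\big)\int\eta\,\dd\xi' .
\]
Insert these limits and \eqref{excess} into \eqref{work}. Letting $\eta\to1$ pointwise and dividing by $2^{d-1}$ gives \eqref{master}.
\end{proof}

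\begin{proof}[Proof of Theorem \ref{thmflux}(a)]
Take $A=0$ and $r=0$. Then $t\big(\omega'(j^1_{WQ})-\omega(j^1_{WQ})\big)\geq-C$ for all real $t$, so the two averages are equal. We {\em define} $\vg_Q$ by \eqref{gdef}. It is continuous, because $\vj_{WQ}$ is norm continuous in $W$, the graph of $\cE$ is closed, and the set of states is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcausal}]
Choose any $\omega'\in\cE(W+A)$, and take $r=\lceil v|t|\rceil$. As $|t|\to\infty$, the distance of $\tau^Q_sj^1_{QA}(-re_1)$ from $\fA_{\{x^1\leq0\}}$ tends to zero, uniformly in $|s|\leq|t|$. This follows from \eqref{cone} for large $|s|$, and from compactness for bounded $s$. On that subalgebra $\rho$ equals $\omega$, which is homogeneous and $\tau^Q$-invariant. So \eqref{master} becomes
\[
 t\big(\omega(j^1_{QA})-g^1_Q(W+A)+g^1_Q(W)\big)\geq-v|t|D-o(|t|).
\]
The limits $t\to\pm\infty$ give \eqref{causal}.
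\end{proof}

\subsection{Slowly varying Gibbs states}

In the absence of a light cone, we use instead a state which has no excess free energy.

\begin{proposition}\label{propslow}
Let $W,A_1,\dots,A_d\in\cC(Q)$. Put $W_\xi=W+\xi^\alpha A_\alpha$ and $k=\sum_\alpha j^\alpha_{QA_\alpha}$. Then
\begin{equation}\label{weak}
 -\int\nabla u(\xi)\cdot\vg_Q(W_\xi)\,\dd\xi\leq\int u(\xi)\max_{\omega\in\cE_Q(W_\xi)}\omega(k)\,\dd\xi .
\end{equation}
\end{proposition}

The maximum is bounded, and it is upper semicontinuous in the charge because $\cE_Q$ has closed graph.

\begin{proof}
Let $K=\sum_{x\in\Lambda_L}w_{x/L}(x)$, where $w_\xi$ is the density of $W_\xi$. Let $\rho_L$ be the Gibbs state of $K$, so that $\Delta(\rho_L,K)=0$. Proposition \ref{propcomm}, with $b=1_{\Lambda_L}$ and with $b=1_{\Lambda_L}x^\alpha/L$, gives
\[
 \ri\big[Q[u_L],K\big]=\frac1L\sum_{z\in\Lambda_L}m_{z/L}(z)+o(L^{d-1}),\qquad m_\xi=u(\xi)k-\nabla u(\xi)\cdot\vj_{W_\xi Q}.
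\]
Fix $T>0$ and define
\[
 m^T_\xi=\frac1T\int_0^T\tau^Q_{su(\xi)}m_\xi\,\dd s,\qquad M_L=\sum_{z\in\Lambda_L}m^T_{z/L}(z).
\]
By \eqref{localtime} and \eqref{work}, $\liminf_LL^{-d}\rho_L(M_L)\geq0$. For $\kappa>0$, \eqref{gibbs} gives
\[
 F(K)-F(K-\kappa M_L)\geq\kappa\rho_L(M_L).
\]
Hence, by \eqref{lda}, $\int\big(f(w_\xi)-f(w_\xi-\kappa m^T_\xi)\big)\dd\xi\geq0$. Divide by $\kappa$ and let $\kappa\downarrow0$. By \eqref{dirder} and bounded convergence,
\[
 \int\max_{\omega\in\cE(W_\xi)}\omega(m_\xi^T)\,\dd\xi\geq0 .
\]
By Lemma \ref{leminv} and \eqref{gdef}, every $\omega\in\cE(W_\xi)$ satisfies
\[
 \omega(m^T_\xi)=\nabla u(\xi)\cdot\vg_Q(W_\xi)+\frac{u(\xi)}T\int_0^T\omega(\tau^Q_{su(\xi)}k)\,\dd s .
\]
Where $u(\xi)>0$, every limit point of these time-averaged states as $T\to\infty$ lies in $\cE_Q(W_\xi)$, even if $\omega$ depends on $T$. Fatou's lemma for bounded functions now gives \eqref{weak}.
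\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflux}(b)--(d)]
(b) In \eqref{weak} take $A_\alpha=\pm A$, with the other $A_{\alpha'}$ zero, and let $u$ be a product function. The components of $\vg_Q$ transverse to $e_\alpha$ drop out on integration. What remains says that, on $(-1,1)$, the distributional derivative of $s\mapsto g_Q^\alpha(W+sA)$ lies between the two integrands of \eqref{mvt}. As this function is continuous, \eqref{mvt} follows. The Lipschitz constant comes from Lemma \ref{lemcur}.

(c) Differentiability almost everywhere is Rademacher's theorem. At a point of differentiability, apply \eqref{weak} to $\epsilon A_1,\dots,\epsilon A_d\in\cV$, divide by $\epsilon$, and let $\epsilon\downarrow0$. By upper semicontinuity,
\[
 \sum_\alpha\p_{A_\alpha}g^\alpha_Q(W)\leq\max_{\omega\in\cE_Q(W)}\sum_\alpha\omega(j^\alpha_{QA_\alpha}).
\]
So no linear functional separates the derivative of $\vg_Q|_\cV$ from the compact convex set of maps $A\mapsto\omega(\vj_{QA})$, $\omega\in\cE_Q(W)$. The derivative therefore belongs to this set. If $\cE_Q(W)=\{\omega\}$, then all states of $\cE_Q(W')$ converge to $\omega$ as $W'\to W$, and \eqref{mvt} gives differentiability at $W$.

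(d) We conclude with a scaling argument, as in \cite{KS}. Put $G(\lambda)=g^\alpha_W(\lambda W)$ for $\lambda>0$. By (a), $\omega(j^\alpha_{WW})=-G(\lambda)/\lambda$ for every $\omega\in\cE(\lambda W)$. The two bounds in (b) thus coincide along this ray, and $G'=-G/\lambda$. So $\lambda G(\lambda)$ is constant. Since $G$ is bounded near $0$, the constant vanishes.
\end{proof}

\section{Conclusion}

Free energy fluxes exist for quantum spin systems in every phase and in every dimension, and they satisfy the EKMS relation. For flows with a light cone, their singularities are dominated by those of the free energy. This bound is attained, and at a first-order transition the currents can jump.

Two questions are not settled here. First, for $d\geq2$ and a long-range flow with no linear light cone, Theorem \ref{thmflux}(c) provides one stationary state whose currents are derivatives of the flux. We do not know whether every stationary state has this property where $f$ is differentiable. Second, the charges of Theorem \ref{thmex} have rapidly decaying tails. We do not know whether the velocities in \eqref{RH} can be non-zero for charges of strictly finite range.

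\appendix

\section{Locality of the flows}\label{apploc}

We prove Lemma \ref{lemflow} by the Lieb-Robinson method \cite{LR}, with a seminorm familiar from interacting particle systems \cite{Lig}. Commutation of the flows of conserved charges is obtained under stronger decay assumptions in \cite{JPS}.

Let $\osc_yO=\sup\{\|[O,B]\|:B\in\fA_{\{y\}},\ \|B\|\leq1\}$, and let $\cD$ be the space of $O\in\fA$ with $\sum_y\osc_yO<\infty$. It contains all densities. Writing partial traces as averages over one-site unitaries, we get
\begin{equation}\label{osc}
 \|O-E_YO\|\leq\sum_{y\notin Y}\osc_yO,\qquad \|[B,O]\|\leq2\|B\|\sum_{y\in X}\osc_yO\quad(B\in\fA_X).
\end{equation}
In particular the series $\delta_QO$ converges absolutely on $\cD$. Also $\osc_yE_\Lambda O\leq\osc_yO$, so $\delta_QE_\Lambda O\to\delta_QO$ as $\Lambda\uparrow\Z^d$, by dominated convergence.

{\em Existence.} Let $|u|\leq1$ have finite support, $H=Q[u]$ and $O_t=e^{\ri tH}Oe^{-\ri tH}$. For $B\in\fA_{\{y\}}$,
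\[
 \frac{\dd}{\dd t}[O_t,B]=\ri\big[H,[O_t,B]\big]-\ri\big[O_t,[H,B]\big].
\]
The first term preserves the norm. By \eqref{osc}, the second has norm at most $4\|B\|(J*\osc O_t)_y$, where
\[
 J(y-y')=\sum_{X,x:\ y,y'\in X+x}\|q_X\|,\qquad \sum_yJ(y)\leq\|Q\|.
\]
Iteration gives $\osc_yO_t\leq n_y(t):=(e^{4|t|J*}\osc O)_y$, which is summable if $O\in\cD$. Duhamel's formula then gives
\begin{equation}\label{duhamel}
 \|\tau_t^{Q,u}O-\tau_t^{Q,u'}O\|\leq2|t|\sum_{X,x}|u(x)-u'(x)|\,\|q_X\|\sum_{y\in X+x}n_y(t).
\end{equation}
By dominated convergence and the density of $\cD$, the groups extend to all $|u|\leq1$, with the stated continuity and the same bounds. Passing to the limit in the integrated equation of motion shows that the generator of $\tau^Q$ equals $\delta_Q$ on $\cD$. The space $\cD$ is dense and invariant, hence a core. So the local observables are a core too.

{\em Light cone.} Suppose that $J_\mu=\sum_yJ(y)e^{\mu|y|}<\infty$ for some $\mu>0$. For local $O$ we then have $\sum_{|y|>v|t|}n_y(t)\leq C_Oe^{(4J_\mu-\mu v)|t|}$. By \eqref{osc}, $Q$ has a light cone of any speed $v>4J_\mu/\mu$.

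{\em Commutation.} By \eqref{norm} and \eqref{osc}, the series in \eqref{invol} converges absolutely for $O\in\cD$, with bound $C\sum_y\osc_yO$. If $A\in\cC(Q)$, it vanishes on $\cD$, as one sees by approximating $O$ with $E_\Lambda O$. For $O\in\cD$ and finite $\Lambda$,
\[
 \tau^Q_s\big[A[1_\Lambda],\tau^Q_{-s}O\big]-\big[A[1_\Lambda],O\big]=\int_0^s\tau^Q_t\big[\delta_QA[1_\Lambda],\tau^Q_{-t}O\big]\dd t .
\]
The right-hand side tends to zero as $\Lambda\uparrow\Z^d$. Hence $\tau^Q_s\delta_A\tau^Q_{-s}=\delta_A$ on the core $\cD$, and the flows commute.

{\em A continuity equation implies involution.} Suppose that $\delta_Qa=-\nabla\cdot\vj$ with $\vj\in\cD^d$, and let $O$ be local. Then $[\delta_QA[1_{\Lambda_L}],O]$ is a sum of terms $\pm[j^\alpha(z),O]$ over the boundary of $\Lambda_L$. By \eqref{osc} it tends to zero, which is \eqref{invol}.

\section{A flux with a first-order singularity}\label{appex}

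We prove Theorem \ref{thmex}. The idea is that the flux associated with the momentum is the free energy itself \cite{DD}. We build a lattice charge which acts as an exact momentum on one band of fermion modes, and an interaction within that band which has a phase transition. Band-limited lattice momenta have been considered in \cite{LKM,Umk}.

\subsection{The charges}

View $\Z^4$ as a family of chains parallel to $e_1$, labelled by $y\in\Z^3$. On each chain separately we use the Jordan-Wigner bilinears
\[
 c_x^*c_x=\tfrac12(1+\sigma^{\rm z}_x),\qquad c^*_xc_{x'}=\sigma^+_x\prod_{x<n<x'}(-\sigma^{\rm z}_n)\,\sigma^-_{x'}\quad(x<x'),
\]
and their adjoints. These are local observables with real matrices. Let $Q$ be the free-fermion charge which has, on every chain, a smooth periodic dispersion $\varepsilon$ with $\varepsilon(k)=k$ on $[-1,1]$ and $|\varepsilon'|\leq1$.

Choose smooth, real, even functions $\chi,\zeta$ supported in $(-1,1)$, with $\zeta$ constant on the support of $\chi$, such that
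\[
 \int\chi^2\,\frac{\dd k}{2\pi}=1,\qquad\int|\zeta^2-\chi^2|\,\frac{\dd k}{2\pi}\leq\frac14 .
\]
With $\check\chi(s)=\int\chi(k)e^{\ri ks}\,\dd k/2\pi$, a real Schwartz function, define for $s\in\R$
\[
 \phi_\chi(s)=\sum_{x,x'}\check\chi(s-x)\check\chi(s-x')\,[c^*_x,c_{x'}],
\]
and define $\phi_\zeta(s)$ in the same way. Write $\phi=\phi_\chi$. Since $\sum_x\check\chi(s-x)^2=1$, we have $\phi(s)=2\mathsf n-1$, where $\mathsf n$ is the occupation number of one normalised mode. So $\|\phi(s)\|=1$. The flow of $Q$ shifts the argument of both fields, $s\mapsto s-t$.

For $\lambda>0$ and a positive integer $R$, let $M(s)=R^{-1}\int_s^{s+R}\phi(s')\,\dd s'$, with a subscript indicating the chain. Define the densities
\[
 w=\lambda\sum_{\alpha=2}^4\int_0^1\big(1-M_0(s)M_{e_\alpha}(s)\big)\dd s,\qquad a=\int_0^1\phi_\zeta(s)\,\dd s .
\]
Expanding in bilinears gives charges $W,A$ with terms decaying faster than any power. Each density has the form $\int_0^1o_s\,\dd s$ with $\tau^Q_to_s=o_{s-t}$. It therefore satisfies a continuity equation under $Q$, with current $o_1$ in direction 1. The charge $A$ is quadratic, with dispersion $2\zeta^2$. This is constant on the support of $\chi$, so $\delta_A\phi(s)=0$ and $\delta_Aw=0$. By appendix \ref{apploc}, the three charges are in mutual involution. By Lemma \ref{lemcur},
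\begin{equation}\label{jeqa}
 \omega(j^1_{QA})=\omega(\phi_\zeta(1))=\omega(a)
\end{equation}
in every homogeneous $\tau^Q$-invariant state.

\begin{lemma}\label{lemorder}
Let $\bar\phi=\int_0^1\phi(s)\,\dd s$. For sufficiently large $\lambda$ and $R$, we have $f(w+h\bar\phi)\leq f(w)-|h|/2$ for all $h\in\R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmex}]
By the lemma and \eqref{dirder}, there are $\omega_\pm\in\cE(W)$ with $\pm\omega_\pm(\bar\phi)\geq1/2$. A homogeneous state has a momentum distribution $0\leq n(k)\leq1$ on each chain, and
\[
 \omega(a-\bar\phi)=\int(\zeta^2-\chi^2)(2n-1)\,\frac{\dd k}{2\pi}.
\]
So $\pm\omega_\pm(a)\geq1/4$. Averaging over the flows preserves these values, and by \eqref{jeqa} the currents of the averaged states differ. By \eqref{dirder}, $f(W+sA)$ has a corner at $s=0$.

By \eqref{jeqa}, both integrands in \eqref{mvt} equal the derivative of $f(W+sA)$ wherever that exists. Hence $g_Q^1(W+sA)-f(W+sA)$ does not depend on $s$. This proves (a) and the equality in (b). The two sides are not identically zero, because $f(W+sA)$ is not affine in $s$.

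Finally, $\Pi_0$ maps each $[c^*_x,c_{x'}]$ to itself or to zero. So \eqref{jdef} expresses $j^1_{QA}$ as a norm-convergent sum of bilinears. By non-stationary phase, each bilinear spreads at speed at most $v$ for every $v>\max|\varepsilon'|=1$.
\end{proof}

\subsection{Proof of Lemma \ref{lemorder}}

We obtain order across the chains from an infrared bound, and order along them from a variational argument. Constants $C$ depend only on $\chi$.

Restrict every chain to the sites $1,\dots,\ell$, and replace $\phi(s)$, $0\leq s\leq\ell$, by its partial trace onto these sites. It remains real and symmetric, with norm at most 1. For an interval $I\ni s$,
\begin{equation}\label{tail}
 \|\phi(s)-E_I\phi(s)\|\leq C\big(1+\dist(s,I^c)\big)^{-2}.
\end{equation}
If $I\subset(0,\ell]$ and all sites of $I$ are filled, the same expression bounds the average of $1-\phi(s)$. The particle-hole map $\theta:\sigma_x^\pm\mapsto(-1)^x\sigma_x^\mp$ is a product of one-site automorphisms, and $\theta\phi(s)=-\phi(s)$.

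Regard each finite chain as a single spin on $\Z^3$, with density
\[
 w_\ell=\lambda\sum_{\alpha=2}^4\int_0^{\ell-R}\big(1-M_0(s)M_{e_\alpha}(s)\big)\dd s .
\]
Let $f_\ell(h)$ be the free energy of $w_\ell+h\int_0^\ell\phi$. At fixed $\lambda,R,h$, cutting $\Z^4$ into such slabs changes the Hamiltonian by a bounded amount per chain and per cut. So $f_\ell(h)/\ell\to f(w+h\bar\phi)$. It suffices to find, for all large $\ell$, a state $\omega\in\cE(w_\ell)$ with
\begin{equation}\label{goal}
 \Big|\int_0^\ell\omega(\phi(s))\,\dd s\Big|\geq\frac\ell2 .
\end{equation}
The trial states $\omega$ and $\omega\circ\theta$ then give $f_\ell(h)\leq f_\ell(0)-|h|\ell/2$.

\medskip\noindent{\em Step 1: small fluctuations.} Put $N_n=\int_{n-1}^nM(s)\,\dd s$ for $n=1,\dots,\ell-R$. Add to $w_\ell$ a small field $\sum_nh_nN_n$, chosen at a point where the free energy is differentiable in $(h_n)$. On an even torus $\mathbb T$ the Hamiltonian is
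\[
 H=\frac\lambda2\sum_{\langle yy'\rangle}\int\big(M_y(s)-M_{y'}(s)\big)^2\dd s+\text{identical real one-site terms}.
\]
Expanding in an orthonormal basis of $L^2$ which contains $1_{[n-1,n]}$ writes the integral as a finite sum of squares of real matrices, one of which is $(N_{n,y}-N_{n,y'})^2$.

Fix $N=N_n$, and let $\hat N_p=|\mathbb T|^{-1/2}\sum_ye^{\ri p\cdot y}N_y$ and $\mathsf E(p)=\sum_\alpha(1-\cos p_\alpha)$. We use two results of Dyson, Lieb and Simon \cite[sections 3 and 4]{DLS}. For Hamiltonians of this form, Gaussian domination bounds the Duhamel two-point function $b_p=(\hat N_p^*,\hat N_p)$. The Falk-Bruch inequality then bounds the ordinary one, in terms of $b_p$ and $c_p=\langle[\hat N_p^*,[H,\hat N_p]]\rangle$. Explicitly, for $p\neq0$,
\[
 b_p\leq\frac1{2\lambda\mathsf E(p)},\qquad \langle\hat N_p^*\hat N_p\rangle\leq b_p+\tfrac12\sqrt{b_pc_p}.
\]
By rapid decay, $\int\|[\phi(s'),\phi(s)]\|\,\dd s$ and $\iint\|[\phi(s''),[\phi(s'),\phi(s)]]\|\,\dd s\,\dd s''$ are at most $C$, uniformly in $s'$. Also $N=R^{-1}\int\kappa\phi$ with $0\leq\kappa\leq1$ and $\int\kappa=R$. Hence
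\[
 \int\Big(\big\|[N,[N,M(s)]]\big\|+\big\|[N,M(s)]\big\|^2\Big)\dd s\leq\frac CR .
\]
So $c_p\leq C\lambda/R$ for small enough fields, and
\[
 \langle\hat N_p^*\hat N_p\rangle\leq \frac C{\lambda\mathsf E(p)}+\frac C{\sqrt{R\,\mathsf E(p)}}.
\]
The right-hand side is integrable in three dimensions.

An infinite-volume limit $\omega$ of these Gibbs states is an equilibrium state. The last bound controls the spectral measure of $\omega(N_0N_y)$ away from $p=0$. The ergodic components of $\omega$ are equilibrium states, and by differentiability they all give $N$ the same average. So the atom at $p=0$ is $\omega(N)^2$, and the variance of $N$ is at most $C(\lambda^{-1}+R^{-1/2})$.

Now let the fields tend to zero through points of differentiability, and use $\|M(s)-N_n\|\leq2/R$ for $s\in[n-1,n]$. We obtain $\omega\in\cE(w_\ell)$ in which every $M(s)$ has variance at most $\epsilon=C(\lambda^{-1}+R^{-1/2})$. We take $\lambda\geq10^4$, and $\lambda,R$ so large that $\epsilon\leq10^{-4}$.

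Put $m(s)=\omega(M(s))$, which is $2/R$-Lipschitz, and $e(s)=\sum_\alpha\omega(1-M_0(s)M_{e_\alpha}(s))\in[0,6]$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{elower}
 e(s)\geq3\big(1-m(s)^2-\epsilon\big).
\end{equation}
In the other direction, commuting self-adjoint contractions satisfy
\begin{equation}\label{eupper}
 1-MM'\leq(1-M)+(1-M').
\end{equation}

\medskip\noindent{\em Step 2: no domain walls.} Let $\delta=10^{-2}$. We claim that, for large $R$, the function $m$ cannot take both values $\pm(1-\delta)$. Otherwise, after applying $\theta$ if necessary, there are $s_1<s_2$ with $m(s_1)=1-\delta=-m(s_2)$ and $|m|\leq1-\delta$ in between. By the Lipschitz bound, $s_0:=s_1+(1-\delta)R\leq s_2$, and $|m|\leq1/2$ on a subset of $[s_1,s_2]$ of measure at least $R/2$. Together with \eqref{elower} this gives
\[
 \mathcal I:=\int_{s_1}^{s_2}(1-m^2)\,\dd s\geq\max\Big(\frac{3R}8,\ \delta(s_2-s_1)\Big),\qquad \int_{s_1}^{s_2}e\,\dd s\geq\frac32\,\mathcal I .
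\]

Define a homogeneous state $\tilde\omega$ by the following operation on every chain: keep the sites $x\leq s_0$, replace the state on $s_0<x\leq s_2$ by the filled state, and apply $\theta$ to the sites $x>s_2$. By subadditivity, the entropy per chain decreases by at most $(s_2-s_0+1)\log2\leq s_2-s_1$. Let $\tilde e$ be the energy profile of $\tilde\omega$. There are three regions.
\begin{itemize}
\item For $s\leq s_1-\delta R$ the window $[s,s+R]$ lies to the left of $s_0$, and for $s\geq s_2$ it lies to the right of $s_2$. By \eqref{tail} and the $\theta$-invariance of $M_0M_{e_\alpha}$, the integral of $|\tilde e-e|$ over these $s$ is at most $C$.
\item The interval $[s_1-\delta R,s_1]$ contributes at most $6\delta R$ to the integral of $\tilde e-e$.
\item On $[s_1,s_2]$, \eqref{eupper} and \eqref{tail} give
\[
 \int_{s_1}^{s_2}\tilde e\,\dd s\leq6\int_{s_1}^{s_2+R}\tilde\omega(1-\phi(s))\,\dd s\leq6\big(R(1-m(s_1))+R(1+m(s_2))\big)+C=12\delta R+C .
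\]
\end{itemize}
The free energy per chain therefore changes by at most
\[
 \lambda\Big(18\delta R+C-\frac32\,\mathcal I\Big)+(s_2-s_1)\leq\lambda\Big(0.18R+C-\frac{3R}8\Big),
\]
where we used $\lambda\mathcal I/2\geq s_2-s_1$. For large $R$ this is negative, contradicting $\omega\in\cE(w_\ell)$.

\medskip\noindent{\em Step 3: polarisation.} By \eqref{eupper} and \eqref{tail}, the completely filled state has energy at most $C\lambda$ per chain. Comparing with it gives $\lambda\int e\leq C\lambda+\ell\log2$. By \eqref{elower}, the set where $|m|<1-\delta$ then has measure at most
\[
 \delta^{-1}\big(\epsilon\ell+\ell/\lambda+C\big)\leq0.02\,\ell+100\,C .
\]
Outside this set $m$ has a single sign, by Step 2. So $|\int_0^{\ell-R}m|\geq0.9\,\ell$ for large $\ell$. This integral differs from $\int_0^\ell\omega(\phi)$ by at most $2R$, and \eqref{goal} follows. \qed

\end{document}
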